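\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\title{Reflexponents by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams refined the classical product formulas for exponents and
coexponents by a second variable, attached to an orbit of reflecting
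hyperplanes. We give a short, case-free deduction of both refinements
from the one-variable formulas, by applying the latter to a family of
reflection subgroups.
\end{abstract}

\maketitle

\section{Introduction}

In 1954, Shephard and Todd counted the elements of each complex
reflection group by the dimension of their fixed spaces, and found that
the resulting polynomial always splits into linear factors~\cite{ST}.
Solomon explained this without the classification~\cite{So}, and Orlik
and Solomon found a companion formula weighted by the
determinant~\cite{OS}. In 2019, Williams discovered two-variable
refinements of both formulas~\cite{W}. We show that the refinements can
be recovered from the originals.

\subsection{Exponents and reflexponents}
Let $V$ be a complex vector space of dimension $n$, and let
$K\subseteq\GL(V)$ be a finite group generated by reflections. The
\defn{fake degrees} of a $K$-module record where it occurs in the
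coinvariant algebra (see Section~\ref{sec:classical}). Those of $V$ are
the \defn{exponents} $e_i(K)$, and those of $V^*$ are the
\defn{coexponents} $e_i^*(K)$. For a $K$-module $M$ and $g\in K$, let
$\M_M(g)$ be the codimension of the fixed space $M^g$.

\begin{theorem}[\cite{ST,So,OS}]\label{thm:classical}
Every finite reflection group $K\subseteq\GL(V)$, irreducible or not,
satisfies
\[
\sum_{g\in K}x^{\M_V(g)}=\prod_{i=1}^n\big(1+e_i(K)x\big),\qquad
\sum_{g\in K}\det(g)x^{\M_V(g)}=\prod_{i=1}^n\big(1-e_i^*(K)x\big).
\]
\end{theorem}

Now fix an irreducible finite reflection group $G\subseteq\GL(V)$, with
exponents $e_i$, coexponents $e_i^*$, and set of reflections $\R$. Fix
also a $G$-orbit $\HH_\epsilon$ of reflecting hyperplanes, and let
$\R_\epsilon\subseteq\R$ consist of the reflections in these hyperplanes.
When the orbit is \defn{well-restricted}, it comes with an irreducible
$G$-module $V_\epsilon$ (Definition~\ref{def:wr}). Williams calls the
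fake degrees $\epsilon_i$ of $V_\epsilon$ the \defn{reflexponents}, and
the fake degrees $\epsilon_i^*$ of $V_\epsilon^*$ the
\defn{co-reflexponents}. We pad both lists with zeros to length $n$.

\begin{theorem}[{\cite[Theorem 1.2]{W}}]\label{thm:main}
If $\HH_\epsilon$ is well-restricted, then the lists above can be
ordered so that
\begin{align*}
\sum_{g\in G}(x/y)^{\M_{V_\epsilon}(g)}y^{\M_V(g)}
 &=\prod_{i=1}^n\Big(1+\epsilon_ix+(e_i-\epsilon_i)y\Big),\\
\sum_{g\in G}\det(g)(x/y)^{\M_{V_\epsilon}(g)}y^{\M_V(g)}
 &=\prod_{i=1}^n\Big(1-\epsilon_i^*x-(e_i^*-\epsilon_i^*)y\Big).
\end{align*}
\end{theorem}

Our proof rests on one observation: \emph{the elements of $G$ that fix a
given subspace of $V_\epsilon$ pointwise form a reflection group on
$V$}. Theorem~\ref{thm:classical} therefore counts them by $\M_V$, and
letting the subspace vary recovers the joint distribution of $\M_V$ and
$\M_{V_\epsilon}$. It turns out that $G=N\rtimes P$ for two reflection
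subgroups $N$ and $P$, and that each sum in Theorem~\ref{thm:main} is the
classical sum for $N$ times the classical sum for $P$ in a new variable.

\begin{example}
Take $G=G_{26}$, with the orbit belonging to the reflections of order
three. Then $N=G(3,3,3)$ has exponents $2,2,5$ and coexponents $4,4,1$,
while $P=G_4$ has exponents $3,5$ and coexponents $1,3$. The two sums are
\begin{align*}
(1+2y)^2(1+5y)\cdot(1+3w)(1+5w)\Big|_{w=\frac{3x}{1+2y}}
 &=(1{+}9x{+}2y)(1{+}15x{+}2y)(1{+}5y),\\
(1-4y)^2(1-y)\cdot(1-w)(1-3w)\Big|_{w=\frac{3x}{1-4y}}
 &=(1{-}3x{-}4y)(1{-}9x{-}4y)(1{-}y).
\end{align*}
\end{example}

\subsection{Earlier proofs}
Williams verified Theorem~\ref{thm:main} from the classification, with
computer calculations for exceptional groups. Arreche and Williams then
gave a uniform proof of a more general theorem, which allows any normal
reflection subgroup and any Galois twist~\cite{AW20,AW23}. They compute a
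trigraded Poincar\'e series of invariants in two ways and pass to a
limit. This limit is not the desired sum term by term, so they compare
the two coset by coset, using the twisted invariant theory of Bonnaf\'e,
Lehrer, and Michel~\cite{BLM}. The twisted case, which is needed for the
weight $\det(g)$, also involves auxiliary ``Orlik--Solomon spaces'' and a
study of amenability.

The proof below treats both identities at once. Apart from
Theorem~\ref{thm:classical}, it uses only the three textbook facts in
Section~\ref{sec:classical}. It makes no computation with exterior
algebras, limits, or reflection cosets, and it uses no result of \cite{W}
or \cite{AW20,AW23}. In particular, we construct $V_\epsilon$ along the
way.

Several ingredients are borrowed, although we prove what we need of them.
Studying reflexponents through a normal reflection subgroup $N$ and the
linear action of $G$ on $V/N$ is the idea of Arreche and Williams, who
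build on Bessis, Bonnaf\'e, and Rouquier~\cite{BBR}. Our
Corollary~\ref{cor:numbers} is a form of their numerology
\cite[Theorem 1.3]{AW23}. Evaluation at a regular vector goes back to
Springer~\cite{Sp} (see also \cite[Section 4]{BLM}), and inversion over
fixed spaces appears in~\cite{OS}. For Coxeter groups, the decomposition
$G=N\rtimes P$ can be found in~\cite{BD}. The step that appears to be new
is the reduction to Theorem~\ref{thm:classical} in
Section~\ref{sec:proof}.

\section{Numerology}

\subsection{Invariants and fake degrees}\label{sec:classical}
Let $S=\Sym(V^*)$ be the ring of polynomial functions on $V$. We use the
following facts about a finite reflection group $K\subseteq\GL(V)$.
\begin{itemize}
\item[(A)] \cite{ST,Ch} The ring $S^K$ is a polynomial ring on $n$
homogeneous generators. If $C$ is a graded $K$-stable complement in $S$
to the ideal generated by $S^K_+$, then multiplication
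$S^K\otimes C\to S$ is bijective, and $C$ affords the regular
representation.
\item[(B)] \cite{St60} The Jacobian determinant of these generators
vanishes only on the reflecting hyperplanes of $K$.
\item[(C)] \cite{St64} Every \defn{parabolic subgroup} of $K$, meaning
the pointwise stabilizer of a subspace, is generated by reflections.
\end{itemize}
The fake degrees of a $K$-module $M$ are the degrees of a homogeneous
basis of $\Hom_K(M,C)$. By (A), their generating polynomial is
\begin{equation}\label{eq:fake}
f^K_M(q)=\frac{\Hilb(\Hom_K(M,S);q)}{\Hilb(S^K;q)}.
\end{equation}

\subsection{Well-restricted orbits}
Choose a smallest set of reflections generating $G$, and let $n_\epsilon$
be the number of its members that lie in $\R_\epsilon$. The \defn{rank}
of a parabolic subgroup $P$ is the dimension of its reflection
representation $V/V^P$.

\begin{definition}\label{def:wr}
The orbit $\HH_\epsilon$ is \defn{well-restricted} if there is a
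parabolic subgroup $P$, generated by elements of $\R_\epsilon$, that has
rank $n_\epsilon$ or equals $G$. In this case $V_\epsilon$ denotes a
$G$-module that restricts to $V/V^P$ on $P$, and on which all reflections
outside $\R_\epsilon$ act trivially.
\end{definition}

\begin{remark}
This covers every case of \cite[Theorem 1.2]{W}. The module $V_\epsilon$
in that theorem has dimension $n_\epsilon$, which is our rank condition,
except that for a group with a single orbit one takes $P=G$ and
$V_\epsilon=V$. The definition in \cite{W} is worded using the least
number of reflections generating $P$ in place of its rank. These numbers
agree when $G$ has several orbits, since the classification shows that
$P$ is then cyclic, a product of symmetric groups, or $G_4$. This
comparison of wordings plays no part in the proofs.
\end{remark}

From now on $\HH_\epsilon$ is well-restricted. Let $N$ be the normal
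subgroup of $G$ generated by $\R\setminus\R_\epsilon$. Fix a generic
point $v\in V^P$, so that $P$ is the stabilizer of $v$ in $G$.

\begin{proposition}\label{prop:split}
We have $G=N\rtimes P$, so that $U:=V_\epsilon$ exists and is determined
up to isomorphism by $P$. The module $U$ is irreducible, and as graded
$G$-algebras
\[
S^N\cong B\otimes\Sym(U^*),
\]
where $G$ acts trivially on $B$ and $U^*$ lies in a single degree $d$.
\end{proposition}

\begin{proof}
Let $\delta$ be the product of linear forms defining the hyperplanes of
$\HH_\epsilon$. Then $\delta\circ g=\theta(g)\delta$ for a character
$\theta$ of $G$ (compare~\cite{Sta}). For a reflection $r$, the product
of those factors that do not define $V^r$ is an eigenvector of $r$ that
is not identically zero on $V^r$, so it is fixed by $r$. Hence
$\theta(r)=\det(r)$ if $r\in\R_\epsilon$, and $\theta(r)=1$ otherwise. In
particular $n_\epsilon\geq1$ and $P\neq1$. Moreover, $\theta=1$ on $N$
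and $\theta=\det$ on $P$, so no reflection of $N$ fixes $v$.

Let $E^*$ be a graded $G$-stable complement to $(S^N_+)^2$ in $S^N_+$,
so that $S^N=\Sym(E^*)$ by (A). Evaluation gives a $G$-equivariant
polynomial map $\pi\colon V\to E$, whose fibers are the $N$-orbits
because invariants separate orbits. By (B), the derivative of $\pi$ at
$v$ is bijective. Since $P$ fixes $v$, we obtain
\[
V\cong E\quad\text{as $P$-modules}.
\]
Thus $P$ acts faithfully on $E$. As $N$ acts trivially, $N\cap P=1$.

Choose a hyperplane of $\HH_\epsilon$ containing $v$, and let $r$
generate its (cyclic) pointwise stabilizer in $G$. Then $r\in P$, so $r$
is a reflection on $E$, and every element of $\R_\epsilon$ is conjugate
to a power of $r$. Split $E$ into homogeneous irreducible $G$-modules.
The reflection $r$ acts nontrivially on exactly one summand $U$, so all
of $G$ acts trivially on the others, and $E=U\oplus E^G$.

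We claim that the inclusion $E^G\subseteq E^P$ is an equality. This is
clear if $P=G$. Otherwise, note that $G$ is generated by $N$ and
$n_\epsilon$ elements of $\R_\epsilon$, each of which fixes a hyperplane
of $E$. Therefore
\[
\codim E^G\leq n_\epsilon=\codim V^P=\codim E^P,
\]
proving the claim. It follows that $G$ fixes $\pi(v)$, whence $Gv=Nv$ and
$G=NP$. Finally $U\cong E/E^P\cong V/V^P$ as $P$-modules, so $U$ is
$V_\epsilon$, and we may take $B=\Sym((E^G)^*)$.
\end{proof}

\subsection{Exponents of the intermediate groups}
If $Q\subseteq P$ is generated by reflections, then so is $NQ$. We regard
$NQ$ as a reflection group on $V$, and $Q$ as a reflection group on $U$.
Put $m=\dim U$, and set $e_i(Q)=e_i^*(Q)=0$ for $m<i\leq n$.

\begin{lemma}\label{lem:fake}
Each $G$-module $M$ is a direct sum of $P$-submodules $M_0,M_1,\ldots$
such that, for every reflection subgroup $Q\subseteq P$,
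\[
f^{NQ}_M(q)=\sum_{k\geq0}q^kf^Q_{M_k}(q^d).
\]
If $N$ acts trivially on $M$, we may take $M=M_0$.
\end{lemma}

\begin{proof}
Write $S\cong S^N\otimes C$ as in (A). Since $N$ is normal, we may choose
$C$ to be $G$-stable. Every function on the orbit $Nv$ is the restriction
of a polynomial, and $S^N$ restricts to constants. So $C$ surjects onto
the functions on $Nv$, and this is a bijection because
$\dim C=|N|=|Nv|$. By Frobenius reciprocity, the map
\[
A:=\Hom_N(M,C)\longrightarrow M^*,\qquad
\phi\longmapsto\big(w\mapsto\phi(w)(v)\big)
\]
is bijective. It is $P$-equivariant because $P$ fixes $v$. The grading of
$A$ thus gives a decomposition $M=\bigoplus_kM_k$ with $M_k^*\cong A_k$
as $P$-modules. If $N$ acts trivially on $M$, then $A=A_0$, since $C^N$
consists of the constants. By Proposition~\ref{prop:split},
\[
\Hom_{NQ}(M,S)\cong(S^N\otimes A)^Q
\cong B\otimes\bigoplus_k\big(\Sym(U^*)\otimes A_k\big)^Q,
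\]
while $S^{NQ}\cong B\otimes\Sym(U^*)^Q$. Here $U^*$ has degree $d$ and
$A_k$ has degree $k$. Dividing the two Hilbert series and
using~\eqref{eq:fake} gives the formula.
\end{proof}

\begin{corollary}\label{cor:numbers}
The exponents $a_i$ and coexponents $a_i^*$ of $N$ can be ordered so that
$a_1=\cdots=a_m$ and $a_1^*=\cdots=a_m^*$, and so that for every
reflection subgroup $Q\subseteq P$, the exponents and coexponents of $NQ$
are
\[
a_i+d\,e_i(Q)\quad\text{and}\quad a_i^*+d\,e_i^*(Q)\qquad(1\leq i\leq n).
\]
Moreover, in a suitable order,
\begin{equation}\label{eq:order}
\epsilon_i=d\,e_i(P),\quad e_i=a_i+\epsilon_i,\qquad
\epsilon_i^*=d\,e_i^*(P),\quad e_i^*=a_i^*+\epsilon_i^*.
\end{equation}
\end{corollary}

\begin{proof}
Since $G=NP$, the module $U$ is irreducible for $P$. As a $P$-module, $V$
is the sum of $U$ and $n-m$ trivial modules. So when
Lemma~\ref{lem:fake} is applied to $M=V$, the irreducible constituents of
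the $M_k$ are one copy of $U$, say at $k=a_1$, and trivial modules, say
at $k=a_{m+1},\ldots,a_n$. Hence
\[
f_V^{NQ}(q)=q^{a_1}f_U^Q(q^d)+\sum_{i>m}q^{a_i}.
\]
This gives the exponents of $NQ$, including those of $N$ (for $Q=1$) and
of $G$ (for $Q=P$). Taking $M=U$ and $Q=P$ gives $f^G_U(q)=f^P_U(q^d)$,
that is, $\epsilon_i=d\,e_i(P)$. For the starred statements, replace $V$
and $U$ by $V^*$ and $U^*$.
\end{proof}

\begin{example}
For the coordinate hyperplanes of $G(ab,b,n)$ with $a>1$, the group $P$
is cyclic of order $a$ and $N=G(ab,ab,n)$. The space $U^*$ is spanned by
$x_1\cdots x_n$, so $d=n$. The reflexponent is therefore $(a-1)n$, and
the co-reflexponent is $n$. (The entry $(a-\gcd(a,b))n$ in the table of
the February 2019 version of \cite{W} should thus read $(a-1)n$, the
number of reflections in these hyperplanes.)
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

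We use the ordering~\eqref{eq:order}. To handle the two identities
together, set
\[
\big(\chi,\ \alpha_i,\ \beta_i(Q)\big):=\big(1,\ a_i,\ e_i(Q)\big)
\quad\text{or}\quad\big(\det,\ -a_i^*,\ -e_i^*(Q)\big),
\]
respectively. An element of $P$ has the same determinant on $U$ as on
$V$, so $\chi$ is unambiguous on $P$. Define
\[
F:=\prod_{i=1}^n(1+\alpha_iy)\qquad\text{and}\qquad
z:=\frac{d\,y}{1+\alpha_1y}.
\]

\begin{proof}
Let $Q\subseteq P$ be a reflection subgroup. We apply
Theorem~\ref{thm:classical} first to $NQ$, using
Corollary~\ref{cor:numbers}, and then to $Q$. Since
$\alpha_1=\cdots=\alpha_m$, this gives
\begin{equation}\label{eq:key}
\begin{split}
\sum_{g\in NQ}\chi(g)y^{\M_V(g)}
&=\prod_{i=1}^n\big(1+\alpha_iy+d\,\beta_i(Q)y\big)\\
&=F\prod_{i=1}^m\big(1+\beta_i(Q)z\big)
=F\sum_{p\in Q}\chi(p)z^{\M_U(p)}.
\end{split}
\end{equation}

For a subspace $X\subseteq U$, put
\[
\Delta(X):=\sum_{\substack{g\in G\\U^g=X}}\chi(g)y^{\M_V(g)}
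-F\sum_{\substack{p\in P\\U^p=X}}\chi(p)z^{\M_U(p)}.
\]
Both sums are empty for all but finitely many $X$. By (C), the pointwise
stabilizer of $X$ in $P$ is a reflection subgroup $Q$. The pointwise
stabilizer of $X$ in $G$ is then $NQ$, because $G=NP$ and $N$ acts
trivially on $U$. So~\eqref{eq:key} says that
\[
\sum_{Y\supseteq X}\Delta(Y)=0\quad\text{for every }X.
\]
By downward induction on $\dim X$, every $\Delta(X)$ is zero.

Now multiply $\Delta(X)$ by $(x/y)^{m-\dim X}$, sum over $X$, and apply
Theorem~\ref{thm:classical} to $P$:
\begin{align*}
\sum_{g\in G}\chi(g)(x/y)^{\M_U(g)}y^{\M_V(g)}
&=F\sum_{p\in P}\chi(p)\left(\frac{d\,x}{1+\alpha_1y}\right)^{\M_U(p)}\\
&=\prod_{i=1}^n\big(1+d\,\beta_i(P)x+\alpha_iy\big).
\end{align*}
By~\eqref{eq:order}, the $i$th factor is
$1+\epsilon_ix+(e_i-\epsilon_i)y$ when $\chi=1$, and
$1-\epsilon_i^*x-(e_i^*-\epsilon_i^*)y$ when $\chi=\det$.
\end{proof}

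\section{Generalizations and Future Work}

\subsection{Extension of Theorem~\ref{thm:main} to Galois twists}
For a field automorphism $\sigma$ of $\mathbb{C}$, let
$\chi_\sigma(g)=\prod(1-\lambda^\sigma)/(1-\lambda)$, where $\lambda$
runs over the eigenvalues of $g$ on $V$ other than $1$. Orlik and Solomon
proved that the first formula of Theorem~\ref{thm:classical} remains true
if $g$ is weighted by $\chi_\sigma(g)$ and the exponents are replaced by
the fake degrees $e_i(V^\sigma)$ of the twisted module
\cite[Theorem 3.3]{OS}. The proof of Corollary~\ref{cor:numbers} applies
unchanged to $M=V^\sigma$ and $M=U^\sigma$. Section~\ref{sec:proof}, with
$\chi=\chi_\sigma$, then gives
\[
\sum_{g\in G}\chi_\sigma(g)(x/y)^{\M_{V_\epsilon}(g)}y^{\M_V(g)}
=\prod_{i=1}^n\Big(1+e_i(V_\epsilon^\sigma)x
+\big(e_i(V^\sigma)-e_i(V_\epsilon^\sigma)\big)y\Big),
\]
after padding and ordering as before. A formula of this kind was proposed
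by Douvropoulos (see \cite[Section 5]{W}). It is the well-restricted case
of \cite[Theorem 1.4]{AW23}, with the coefficients of $x$ expressed
directly through $V_\epsilon^\sigma$.

\subsection{Orbits that are not well-restricted}
The hypothesis on $\HH_\epsilon$ supplies a complement to $N$ that fixes
an $N$-regular vector, and some such hypothesis is necessary. For the
orbit of $G_{13}$ that is not well-restricted, the natural substitute for
$V_\epsilon$ is self-dual with fake degrees $4$ and $8$, yet the sum
weighted by $\det(g)$ equals $(1-12x-5y)(1-y)$ \cite[Section 5.1]{W}. The
Orlik--Solomon spaces of \cite{AW23} account for such cases. We do not
know whether the argument of Section~\ref{sec:proof} can be adapted to
prove \cite[Theorem 1.4]{AW23} in full generality.

\end{document}
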